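\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremalph}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}

\title{Approximate vertex enumeration for covering polyhedra in quasi-polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
By a theorem of Fredman and Khachiyan, one can decide in quasi-polynomial time whether a list of transversals of a hypergraph is complete. We prove an approximate version of this theorem for the classical polyhedra $\{x\geq 0\mid Ax\geq 1\}$, where $A$ is any nonnegative matrix and the dimension is part of the input. Given points of such a polyhedron, we either find a missing extreme point or certify that the points generate the polyhedron up to a factor $1+\eps$. We then compute such a generating family in a time which is quasi-polynomial in the number of extreme points, and even in the size of the smallest generating family of a polylogarithmically finer accuracy. The algorithms are deterministic, and make no assumption on degeneracy or on the range of the coefficients. Quasi-polynomial dualization of hypergraphs and of monomial tropical polyhedra is recovered as a limit case.
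\end{abstract}
\maketitle

\section{Introduction}
Passing from the inequalities which define a polyhedron to its extreme points is a basic problem of computational convexity. The largest possible size of the answer is given by McMullen's theorem~\cite{McM}, and Allamigeon, Gaubert and Katz~\cite{AGK} carried this bound over to tropical polyhedra. The bound is exponential in the dimension, so one looks for algorithms which are fast whenever the answer happens to be small. Such an algorithm must be able to tell that its list is complete. For Boolean systems, this is achieved by the following result.

\begin{theoremalph}[\cite{FK}]
Let $\mathcal A$ and $\mathcal B$ be hypergraphs of total size $N$, such that every edge of $\mathcal A$ meets every edge of $\mathcal B$. One can decide in time $N^{o(\log N)}$ whether every transversal of $\mathcal A$ contains an edge of $\mathcal B$.
\end{theoremalph}

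Boros, Elbassioni, Gurvich, Khachiyan and Makino~\cite{BEGKM} extended this theorem to products of chains. This covers the tropical polyhedra defined by inequalities $\max_j(\alpha_j+\xi_j)\geq0$, see~\cite{AGK2,JL}. Two-sided tropical inequalities include Horn clauses, for which Babin~\cite{Babin} recently showed that the completeness test is coNP-complete.

Less is known in the classical case. The method of Avis and Fukuda~\cite{AF} is polynomial in the input and the output for nondegenerate systems. In general, the usual methods are not, by results of Avis, Bremner and Seidel~\cite{ABS} and of Bremner~\cite{Bremner}. Khachiyan, Boros, Borys, Elbassioni and Gurvich~\cite{KBBEG} proved that the test is hard for unbounded polyhedra when the extreme rays are not counted in the output.

We study the classical counterpart of the systems of Fredman and Khachiyan. If $A$ and $B$ are finite nonempty subsets of $\R_+^d\setminus\{0\}$, we set
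\[
\sP(A):=\{x\in\R_+^d\mid a\cdot x\geq 1\text{ for all }a\in A\},
\qquad \sQ(B):=\conv B+\R_+^d .
\]
We call $\sP(A)$ a \emph{covering polyhedron}. These are the polyhedra of Fulkerson's blocking theory~\cite{Fulkerson}, and they arise as the upper images of multiobjective linear programs with positive costs. Combinatorially, they are as general as polytopes (Remark~\ref{rk-general}). When $B\subset\sP(A)$, we measure how far $B$ is from being complete by the \emph{gap}
\[
\Gamma(A,B):=\inf\{t>0\mid t\,\sP(A)\subset\sQ(B)\}\in[1,+\infty].
\]
We say that $B$ is an \emph{$\eps$-hull} of $\sP(A)$ if $\Gamma(A,B)\leq 1+\eps$. Thus, a $0$-hull is a list containing all the extreme points, and an $\eps$-hull contains a $(1+\eps)$-optimal solution for every nonnegative linear objective. Throughout, $p:=|A|$, and $L$ is the binary length of the input.

We first show, in Section~\ref{sec-test}, that approximate completeness can be certified.

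\begin{theorem}\label{th-test}
Let $A,B\subset\Q_+^d$ be such that $B\subset\sP(A)$, and let $0<\eps\leq 1$ and $K\geq1$ be rational. Put $N:=p+|B|+d$ and $T:=\lceil\log_2 d\rceil+1$. There is a deterministic algorithm, running in time $N^{O(\eps^{-8}\log^{12}N)}L^{O(1)}$, which either certifies that
\[
\Gamma(A,B)\leq(1+\eps)K^{T+1},
\]
or returns a vector $y\geq 0$ such that
\begin{equation}\label{e-cut}
\min_{b\in B}y\cdot b>(1+\delta)K\min_{x\in\sP(A)}y\cdot x .
\end{equation}
Here, $\delta=\Omega(\eps^3/\log^4(2pd))$ depends only on $\eps$, $p$ and $d$.
\end{theorem}

The main case is $K=1$. Then, either $B$ is an $\eps$-hull, or minimizing $y$ over $\sP(A)$ gives a missing extreme point. Repeating this step yields an $\eps$-hull in a time quasi-polynomial in the number of extreme points. The case $K=d$ gives back quasi-polynomial dualization for hypergraphs and for the tropical polyhedra above, with a larger exponent (Section~\ref{sec-comparison}).

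A polyhedron may have exponentially many extreme points and yet have a small $\eps$-hull. The next theorem, proved in Section~\ref{sec-hull}, shows that only the size of a hull matters.

\begin{theorem}\label{th-hull}
There are an absolute constant $c$ and a deterministic algorithm which, given $A\subset\Q_+^d$ and a rational $0<\eps\leq1$, computes an $\eps$-hull of $\sP(A)$, with the following guarantee. Let $M$ be a positive integer, let $\Lambda:=\lceil\log_2(4pdM)\rceil$, and assume that $\sP(A)$ has an $(\eps/\Lambda)^c$-hull of at most $M$ points. Then, the algorithm stops in time $\exp((\Lambda/\eps)^c)L^{O(1)}$.
\end{theorem}

The algorithm is not given $M$. The assumption always holds when $M$ is the number of extreme points. Both theorems remain quasi-polynomial when $1/\eps$ is polylogarithmic.

In multiobjective optimization, $\eps$-hulls are the $\eps$-convex Pareto sets of Diakonikolas and Yannakakis~\cite{DY}, who built on work of Papadimitriou and Yannakakis~\cite{PY}. Further exact or approximate algorithms were given by B\"okler and Mutzel~\cite{BMu}, Helfrich, Ruzika and Thielen~\cite{HRT}, and Nemesch, Ruzika, Thielen and Wittmann~\cite{NRTW}. The guarantees of these works are for a fixed dimension. In variable dimension, the exponential deformation used in~\cite{AGK} relates a classical polyhedron to a tropical one only up to a factor $d$. Nor does it help to dualize on a fine grid, since this may produce exponentially many points when the polyhedron has only $d$ extreme points (Example~\ref{ex-simplex}).

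For packing inequalities $a\cdot x\leq1$, the gap can be estimated by sampling a few points of $B$, in the manner of Alth\"ofer~\cite{Althofer}, Lipton and Young~\cite{LY}, or Brand\~ao and Harrow~\cite{BH}. This works because the products $a\cdot b$ lie in $[0,1]$. For covering inequalities they are unbounded, and estimating the gap within any constant factor is NP-hard (Proposition~\ref{prop-hard}). We therefore sample only truncated quantities. This describes a part of an unknown missing point, and the support of the remaining part can then be halved at a small cost. After $T$ halvings, nothing unknown is left. The halving goes back to the random assignment used in~\cite{FK}, and our truncated means play the role of the majority sets of Boros and Makino~\cite{BMa}. Theorem~\ref{th-hull} also needs an entropy argument, of a kind familiar from the rounding of semidefinite hierarchies~\cite{RT}.

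These results fall short of the exact problem. We obtain no quasi-polynomial test for $\eps=0$, and hence none for the vertex list of a general polytope. Moreover, the exponents are large, and we have not tried to reduce them.

\section{Halving a point of a covering polyhedron}\label{sec-halving}

We fix $A$ and write $\sP$ for $\sP(A)$. The \emph{level} of $x\in\R_+^d$ is
\[
\varphi(x):=\min_{a\in A}a\cdot x ,
\]
so that $x\in\sP$ if and only if $\varphi(x)\geq1$. The level is order preserving and positively homogeneous. We denote by $\wedge$ and $\vee$ the entrywise minimum and maximum. For $J\subset\{1,\dots,d\}$, the vector $x_J$ agrees with $x$ on $J$ and vanishes on the complement $J^c$.

The polyhedron $\sQ(B)$ has recession cone $\R_+^d$, so a point outside it is separated from it by a nonnegative linear form. Hence, $\Gamma(A,B)\leq t$ if and only if
\begin{equation}\label{e-gap}
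\min_{b\in B}y\cdot b\leq t\min_{x\in\sP}y\cdot x\qquad\text{for all }y\geq0 .
\end{equation}
Normalizing $y$, we get the symmetric expression
\begin{equation}\label{e-symmetric}
\Gamma(A,B)^{-1}=\min\{x\cdot y\mid x\in\sP(A),\ y\in\sP(B)\}.
\end{equation}

For $0<\gamma<1/2$, we define
\[
h(\gamma):=\lceil4\gamma^{-2}\rceil\,\lceil\log_2(2p)\rceil .
\]
Suppose that $u\leq x$, and that any $h(\gamma)$ entries of $x$ can be lowered to those of $u$ without much loss of level. The next lemma shows that half of the entries of $x-u$ can then be dropped, provided that the others are doubled.

\begin{lemma}[Halving]\label{lem-halving}
Let $0\leq u\leq x$, and assume that
\begin{equation}\label{e-robust}
\varphi(u_J+x_{J^c})\geq1-\gamma\qquad\text{whenever }|J|\leq h(\gamma).
\end{equation}
Then, $\supp(x-u)$ has a partition into two sets $I',I''$, whose sizes differ by at most one, such that the points
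\[
x':=u+2(x-u)_{I'},\qquad x'':=u+2(x-u)_{I''}
\]
have level at least $1-2\gamma$. For rational data, such a partition can be found in polynomial time.
\end{lemma}

Note that $x'+x''=2x$ and $x'\wedge x''=u$.

\begin{proof}
Put $h:=h(\gamma)$ and $r:=x-u$. For $a\in A$, let $c^a_j:=\min(a_jr_j,1/h)$. We claim that
\begin{equation}\label{e-capped}
a\cdot u+\sum_jc^a_j\geq1-\gamma .
\end{equation}
Indeed, let $J:=\{j\mid a_jr_j>1/h\}$. If $|J|\geq h$, the sum is at least $1$. Otherwise, the left-hand side is at least $a\cdot(u_J+x_{J^c})$, and~\eqref{e-robust} applies. If $\sum_jc^a_j>1$, we scale $c^a$ down so that this sum equals $1$. This preserves~\eqref{e-capped}, as well as the bounds $c_j^a\leq a_jr_j$ and $c_j^a\leq1/h$.

Arrange $\supp r$ in pairs $(j_k,j'_k)$, adding if necessary a dummy index at which every $c^a$ vanishes. Let $D^a_k:=c^a_{j_k}-c^a_{j'_k}$, so that $|D^a_k|\leq1/h$ and $\sum_k(D^a_k)^2\leq1/h$. We choose signs by the method of conditional expectations~\cite{Raghavan}. With $t:=\gamma h/2$, consider
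\[
F(\sigma):=\sum_{a\in A}\Big(\prod_k(1+t\sigma_kD^a_k)+\prod_k(1-t\sigma_kD^a_k)\Big).
\]
This function is affine in each variable, and $F(0)=2p$. Fixing the variables one at a time, we find signs $\sigma_k=\pm1$ such that $F(\sigma)\leq2p$. Since $|tD^a_k|\leq1/2$, all the products are positive, and so each is at most $2p$. Using $\ln(1+z)\geq z-z^2$ for $|z|\leq1/2$, we obtain
\[
\Big|\sum_k\sigma_kD^a_k\Big|\leq\frac th+\frac{\ln(2p)}t
=\frac\gamma2+\frac{2\ln(2p)}{\gamma h}\leq\gamma .
\]
Put $j_k$ in $I'$ and $j'_k$ in $I''$ if $\sigma_k=1$, and do the opposite otherwise. Then,
\[
a\cdot x'\geq a\cdot u+2\sum_{j\in I'}c^a_j
=a\cdot u+\sum_jc^a_j+\sum_k\sigma_kD^a_k\geq1-2\gamma .
\]
The same computation, with the signs reversed, applies to $x''$.
\end{proof}

\section{Testing whether a list of points is nearly complete}\label{sec-test}

In this section, $B$ is a finite nonempty subset of $\sP$, and
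\begin{equation}\label{e-parameters}
\gamma:=\frac{\eps}{10T},\qquad h:=h(\gamma),\qquad
\delta:=\frac{\gamma}{6h},\qquad
s:=\lceil2\delta^{-2}\rceil\,\lceil\log_2(4pd|B|)\rceil .
\end{equation}
Observe that $\delta$ is as announced in Theorem~\ref{th-test}. The algorithm is an exhaustive search built on the following two families.

\begin{definition}
A \emph{piece} is a vector of the form $0$, $a_{\{j\}}$ or $a_{J^c}$, where $a\in A$, $1\leq j\leq d$ and $|J|\leq h$. A \emph{short form} is an average of $s$ pieces. The \emph{truncated mean} of a sequence $b^1,\dots,b^s$ of elements of $B$ is the least vector $m\geq0$ such that
\begin{equation}\label{e-mean}
a_jm_j\geq\frac1s\sum_{i=1}^s\min(a_jb^i_j,1)-3\delta
\qquad\text{for all }a\in A\text{ and all }j .
\end{equation}
Repetitions are allowed in both cases.
\end{definition}

\begin{lemma}\label{lem-alternative}
For every $x\in\sP$, at least one of the following holds:
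\begin{enumerate}
\item[(i)] some short form $z$ satisfies $\min_{b\in B}z\cdot b>(1+\delta)\,z\cdot x$;
\item[(ii)] some truncated mean $m$ satisfies $m\leq x$, and $\varphi(m_J+x_{J^c})\geq1-\gamma$ whenever $|J|\leq h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sZ$ be the set of pieces $z$ such that $z\cdot x<1$. It contains $0$. Consider the zero-sum game in which the maximizer chooses $z\in\sZ$, the minimizer chooses $b\in B$, and the payoff is
\[
\min(z\cdot b,1)-z\cdot x\in[-1,1].
\]

Assume first that the value is at least $2\delta$. Draw $s$ pieces independently from an optimal strategy of the maximizer. By Hoeffding's inequality, their average payoff against a given $b$ is less than $\delta$ with probability at most $\exp(-s\delta^2/2)<1/|B|$. So, there is an average $z$ of $s$ elements of $\sZ$ such that $z\cdot b\geq z\cdot x+\delta$ for all $b\in B$. As $z\cdot x<1$, we get~(i).

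Otherwise, the minimax theorem gives a probability distribution on $B$ such that
\begin{equation}\label{e-minimax}
\E\min(z\cdot b,1)\leq z\cdot x+2\delta
\end{equation}
for all $z\in\sZ$. This inequality holds trivially for the other pieces. Since $2pd\exp(-2s\delta^2)<1$, Hoeffding's inequality provides $b^1,\dots,b^s\in B$ such that
\[
\Big|\frac1s\sum_{i=1}^s\min(a_jb^i_j,1)-\E\min(a_jb_j,1)\Big|\leq\delta
\qquad\text{for all }a\in A\text{ and all }j .
\]
Let $m$ be their truncated mean. By~\eqref{e-minimax} applied to the pieces $a_{\{j\}}$, the vector $x$ satisfies~\eqref{e-mean}, and so $m\leq x$. We also have $\E\min(a_jb_j,1)\leq a_jm_j+4\delta$.

Now let $a\in A$ and $|J|\leq h$. Since $B\subset\sP$, every $b\in B$ satisfies
\[
1=\min(a\cdot b,1)\leq\min(a_{J^c}\cdot b,1)+\sum_{j\in J}\min(a_jb_j,1).
\]
Taking expectations, and applying~\eqref{e-minimax} to $a_{J^c}$, we get
\[
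1\leq a\cdot x_{J^c}+2\delta+a\cdot m_J+4h\delta\leq a\cdot(m_J+x_{J^c})+\gamma ,
\]
which is~(ii).
\end{proof}

We turn to the proof of Theorem~\ref{th-test}. Let $\kappa:=K/(1-2\gamma)$. The algorithm has two stages.
\begin{enumerate}
\item Test whether some short form $y$ satisfies~\eqref{e-cut}. If so, return it.
\item For every sequence $m^0,\dots,m^{T-1}$ of truncated means, form the point
\begin{equation}\label{e-candidate}
u:=\bigvee_{0\leq t<T}\kappa^{T-t}m^t .
\end{equation}
If $\varphi(u)\geq K$ and $(1+\delta)u\notin\sQ(B)$, return a vector $y\geq0$ such that $\min_{b\in B}y\cdot b>(1+\delta)\,y\cdot u$.
\end{enumerate}
A vector returned in the second stage also satisfies~\eqref{e-cut}, because $u/K\in\sP$. If nothing is returned, the algorithm declares that $\Gamma(A,B)\leq(1+\eps)K^{T+1}$.

To justify this declaration, suppose that it is false. By~\eqref{e-gap}, there are $x^*\in\sP$ and $y^*\geq0$ such that
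\begin{equation}\label{e-witness}
\min_{b\in B}y^*\cdot b>(1+\eps)K^{T+1}\,y^*\cdot x^* .
\end{equation}
Assuming that the first stage fails, we show that the second one succeeds. We construct vectors $0\leq u^t\leq x^t$, for $0\leq t\leq T$, such that
\begin{equation}\label{e-invariant}
\varphi(x^t)\geq K,\qquad y^*\cdot x^t\leq\kappa^tK\,y^*\cdot x^* ,
\end{equation}
starting from $u^0:=0$ and $x^0:=Kx^*$.

Apply Lemma~\ref{lem-alternative} to $x^t$. Since $x^t/K\in\sP$, a short form as in~(i) would satisfy~\eqref{e-cut}. So there is a truncated mean $m^t$ as in~(ii). The vector $v:=u^t\vee m^t$ satisfies $m^t\leq v\leq x^t$, and hence Lemma~\ref{lem-halving} applies to $v$ and $x^t$. The two resulting points have average $x^t$, so one of them, say $x'$, satisfies $y^*\cdot x'\leq y^*\cdot x^t$. If $x^t-v$ has at most one nonzero entry, then one of the two points is $v$, and we take $x':=v$. We set
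\[
u^{t+1}:=\kappa v,\qquad x^{t+1}:=\kappa x' .
\]
As $\varphi(x')\geq1-2\gamma$, Property~\eqref{e-invariant} is preserved.

Let $d_t:=|\supp(x^t-u^t)|$. By construction, $d_{t+1}\leq\lceil d_t/2\rceil$, and $d_{t+1}=0$ if $d_t\leq1$. It follows that $d_T=0$. Thus, $x^T=u^T$, and this is the point~\eqref{e-candidate} associated with $m^0,\dots,m^{T-1}$. Its level is at least $K$. Moreover, $(1-2\gamma)^T\geq1-\eps/5$, so~\eqref{e-witness} and~\eqref{e-invariant} yield
\[
\min_{b\in B}y^*\cdot b>(1+\eps)(1-\eps/5)\,y^*\cdot u^T\geq(1+\delta)\,y^*\cdot u^T .
\]
Therefore $(1+\delta)u^T\notin\sQ(B)$, and the second stage succeeds.

It remains to count the candidates. We have $h=O(\eps^{-2}\log^3N)$ and $s=O(\eps^{-6}\log^9N)$. There are $N^{O(h)}$ pieces, hence $N^{O(hs)}$ short forms, and there are at most $N^{sT}$ points~\eqref{e-candidate}. Each candidate is tested by a linear program of size polynomial in $L$ and $s$. Since $hs=O(\eps^{-8}\log^{12}N)$, Theorem~\ref{th-test} is proved.

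\begin{coro}\label{coro-extreme}
An $\eps$-hull consisting of extreme points of $\sP$ can be computed in time $N^{O(\eps^{-8}\log^{12}N)}L^{O(1)}$, where $N$ is the sum of $p$, $d$ and the number of points returned.
\end{coro}

\begin{proof}
Start from one extreme point, and apply Theorem~\ref{th-test} repeatedly with $K=1$. Whenever a vector $y$ is returned, add to $B$ an extreme point minimizing $y$. By~\eqref{e-cut}, this point is new.
\end{proof}

The inequalities need not be known in advance. The next statement applies in particular to multiobjective linear programs with any number of objectives.

\begin{coro}\label{coro-oracle}
Let $X\subset\R_+^d\setminus\{0\}$ be a rational polytope, given by a linear optimization oracle and a bound $L$ on the binary length of its vertices. Let $\sD:=X+\R_+^d$, and let $N$ be the sum of $d$ and of the numbers of extreme points and facets of $\sD$. In oracle time $N^{O(\eps^{-8}\log^{12}N)}L^{O(1)}$, one can compute sets $A$ and $B$ such that
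\[
(1+\eps)\sP(A)\subset\sQ(B)\subset\sD\subset\sP(A).
\]
\end{coro}

\begin{proof}
In polynomial oracle time, one can find an extreme point of $\sD$ minimizing a given $y\geq0$, and a facet of $\sD$ violated by a given point outside $\sD$, see~\cite[Ch.~6]{GLS}. A facet violated by a nonnegative point can be written $a\cdot x\geq1$ with $a\geq0$. We maintain a set $B$ of extreme points and a set $A$ of such facets, starting from one extreme point and one facet violated by $0$.

Apply Theorem~\ref{th-test} with $K=1$. If it returns $y$, let $x$ minimize $y$ over $\sP(A)$. If $x\notin\sD$, we obtain a new facet. If $x\in\sD$, minimizing $y$ over $\sD$ gives a new extreme point. So, the certificate is reached within $N$ steps.
\end{proof}

\section{Computing a hull of quasi-polynomial size}\label{sec-hull}

The algorithm of Corollary~\ref{coro-extreme} may select extreme points which are close to convex combinations of many elements of a small hull, and there may be exponentially many of these. To avoid this, we split the optimal point until it is close to a combination of few elements of the small hull, which we do not know.

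We keep the number $\delta$ of~\eqref{e-parameters}. Given an integer $\Lambda\geq\log_2(4pd)$, we define
\[
\omega:=\frac\delta8,\qquad \gamma_1:=\frac{\omega^3}{2^{11}\Lambda},\qquad
h_1:=h(\gamma_1),
\]
\[
\alpha:=\frac{\omega^2}{32\Lambda},\qquad
\Delta:=\frac{\alpha\gamma_1^2}{4h_1^2},\qquad
\rho:=\frac{\gamma_1\Delta}{2^7\Lambda},\qquad
s_1:=\Big\lceil\frac{2}{\rho\omega^2}\Big\rceil\Big\lceil\log_2\frac{4d}{\omega}\Big\rceil .
\]
All these numbers, as well as their inverses, are at most $(\Lambda/\eps)^{O(1)}$. In Lemmas~\ref{lem-floor} and~\ref{lem-entropy} and in Proposition~\ref{prop-pure}, we assume that $\sP$ has a $\rho$-hull $B^*$ with $|B^*|\leq2^\Lambda$. This set is used only in the analysis.

\begin{definition}
The \emph{floor} of $x\in\sP$ is the vector $\ell(x)\leq x$ whose $j$th entry is the least nonnegative value to which $x_j$ can be lowered, the other entries being unchanged, while the level remains at least $1-2\rho$. We say that $x$ is \emph{pure} if $\varphi(\ell(x))\geq1-\omega$.
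\end{definition}

\begin{lemma}\label{lem-floor}
For all $x\in\sP$ and $y\geq0$, there is an average $\bar b$ of $s_1$ elements of $B^*$, not necessarily distinct, such that
\[
\bar b\geq(1-\omega)\ell(x),\qquad y\cdot\bar b\leq(1+\omega)(1+\rho)\,y\cdot x .
\]
\end{lemma}

\begin{proof}
Write $\ell:=\ell(x)$, and choose a distribution on $B^*$ such that $\E b\leq(1+\rho)x$. We claim that
\begin{equation}\label{e-floor}
\E\min(b_j,\ell_j/\rho)\geq\ell_j\qquad\text{for all }j .
\end{equation}
If this fails for some $j$, then $\ell_j>0$, and the event $G:=\{b_j\leq\ell_j/\rho\}$ has probability greater than $1-\rho$. The vector $z:=\E[b\,\mathbf 1_G]/(1+\rho)$ then satisfies $z\leq x$ and $z_j<\ell_j$. Since $B^*\subset\sP$, its level is at least $(1-\rho)/(1+\rho)\geq1-2\rho$. So $x_j$ can be lowered to $z_j$, contrary to the definition of $\ell_j$.

Let $\bar b$ be the average of $s_1$ independent samples. If $\ell_j>0$, the variable $\min(\rho b_j/\ell_j,1)$ lies in $[0,1]$ and has mean at least $\rho$, by~\eqref{e-floor}. Chernoff's inequality shows that $\bar b_j<(1-\omega)\ell_j$ has probability at most $\exp(-s_1\rho\omega^2/2)\leq\omega/(4d)$. By Markov's inequality, the bound on $y\cdot\bar b$ fails with probability at most $1/(1+\omega)$. The lemma follows, since $\omega/4+1/(1+\omega)<1$.
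\end{proof}

We next associate \emph{children} with every point $x\in\sP$ which is not pure. Write $\ell:=\ell(x)$. There are two kinds of splittings.
\begin{enumerate}
\item[(a)] Suppose that $\varphi(\ell_J+x_{J^c})<1-\gamma_1$ for some $J$ with $|J|\leq h_1$. Then $J$ is nonempty. For each $j\in J$, we form a child by lowering $x_j$ to $\ell_j$ and dividing the resulting vector by $1-2\rho$.
\item[(b)] Otherwise, Lemma~\ref{lem-halving} applies to $\ell$ and $x$, with the parameter $\gamma_1$. The children are $x'/(1-2\gamma_1)$ and $x''/(1-2\gamma_1)$.
\end{enumerate}
In both cases, the children belong to $\sP$. They can be computed in polynomial time: to look for $J$, it suffices to try, for each $a\in A$, the indices of the $h_1$ largest numbers $a_j(x_j-\ell_j)$.

To show that splitting soon leads to a pure point, we use the Shannon entropy $H$, with natural logarithms. For $x\in\sP$ and $\tau\geq\rho$, let
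\[
H_\tau(x):=\max\Big\{H(\lambda)\ \Big|\ \lambda\text{ a distribution on }B^*,\
\sum_b\lambda_b\,b\leq(1+\tau)x\Big\}.
\]
This number is well defined because $B^*$ is a $\rho$-hull. It lies in $[0,\Lambda]$, and it is a concave function of $\tau$.

\begin{lemma}\label{lem-entropy}
Let $2\rho\leq\tau\leq1$ and $e\geq0$. Let $x,x^1,\dots,x^q\in\sP$ be such that $\frac1q\sum_ix^i\leq(1+e)x$, and put
\[
g:=\max\big(0,\,1-(1+\tau)\varphi(x^1\wedge\dots\wedge x^q)\big).
\]
Then,
\[
\frac1q\sum_iH_\tau(x^i)\leq H_\tau(x)+\frac{4e\Lambda}{\tau}-\frac{2g^2}{q^2}.
\]
\end{lemma}

\begin{proof}
Let $\lambda^i$ attain $H_\tau(x^i)$, and let $\bar\lambda$ be the average of these distributions. Since $(1+\tau)(1+e)\leq1+\tau+2e$, concavity in $\tau$ gives
\[
H(\bar\lambda)\leq H_{\tau+2e}(x)\leq H_\tau(x)+2e\,\frac{H_\tau(x)-H_\rho(x)}{\tau-\rho}
\leq H_\tau(x)+\frac{4e\Lambda}{\tau}.
\]
Let $t_i:=\sum_b\max(\bar\lambda_b-\lambda^i_b,0)$ be the total variation distance between $\lambda^i$ and $\bar\lambda$. The difference $H(\bar\lambda)-\frac1q\sum_iH(\lambda^i)$ is the average relative entropy of the $\lambda^i$ with respect to $\bar\lambda$. By Pinsker's inequality, it is at least
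\[
\frac2q\sum_it_i^2\geq\frac{2}{q^2}\Big(\sum_it_i\Big)^2 .
\]
It remains to check that $\sum_it_i\geq g$. Put $\nu_b:=\min_i\lambda^i_b$. On the one hand, $\sum_b\nu_b\geq1-\sum_it_i$. On the other hand, $\sum_b\nu_b\,b\leq(1+\tau)x^i$ for every $i$. Since $B^*\subset\sP$, we deduce that
\[
1-\sum_it_i\leq\sum_b\nu_b\leq\varphi\Big(\sum_b\nu_b\,b\Big)
\leq(1+\tau)\varphi(x^1\wedge\dots\wedge x^q).\qedhere
\]
\end{proof}

\begin{prop}\label{prop-pure}
Let $y\geq0$, and let $x^0$ minimize $y$ over $\sP$. The tree of descendants of $x^0$ contains, at depth at most $4\Lambda/\Delta$, a pure point $x$ such that $y\cdot x\leq(1+\omega/4)\,y\cdot x^0$.
\end{prop}

\begin{proof}
Consider the function $\Psi:=H_{\omega/4}+\alpha H_{\gamma_1/4}$, which takes its values in $[0,2\Lambda]$. We compare its value at a point which is not pure with its average over the children. We shall use the inequality $(1+t/4)^2(1-t)\leq1-t/2$, valid for $t\in[0,1]$.

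For a splitting of kind~(a), Lemma~\ref{lem-entropy} applies with $e:=4\rho\leq\gamma_1/4$ and $q\leq h_1$. The minimum of the children is $(\ell_J+x_{J^c})/(1-2\rho)$, whose level is less than $(1-\gamma_1)(1+\gamma_1/4)$. So, $g\geq\gamma_1/2$ when $\tau=\gamma_1/4$. Using only $g\geq0$ when $\tau=\omega/4$, we see that the average variation of $\Psi$ is at most
\[
\frac{64\rho\Lambda}{\omega}+\alpha\Big(\frac{64\rho\Lambda}{\gamma_1}-\frac{\gamma_1^2}{2h_1^2}\Big)
\leq\frac{128\rho\Lambda}{\gamma_1}-2\Delta=-\Delta .
\]

For a splitting of kind~(b), the lemma applies with $e:=4\gamma_1\leq\omega/4$ and $q=2$. The minimum of the children is $\ell/(1-2\gamma_1)$. As the parent is not pure, this minimum has level less than $(1-\omega)(1+\omega/4)$. So, $g\geq\omega/2$ when $\tau=\omega/4$. The term $H_{\gamma_1/4}$ cannot increase by more than $\Lambda$, and hence the average variation of $\Psi$ is at most
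\[
\frac{64\gamma_1\Lambda}{\omega}-\frac{\omega^2}{8}+\alpha\Lambda=-\frac{\omega^2}{16}.
\]

Put $\beta:=\omega/(16\Lambda)$. Let $\Delta':=\Delta$ in case~(a), and $\Delta':=\omega^2/16$ in case~(b). In both cases, $\Delta'\geq\Delta$ and $e\leq\beta\Delta'/2$. Assume that $y\cdot x^0>0$, and define on $\sP$ the nonnegative function
\[
\Theta(x):=\ln\frac{y\cdot x}{y\cdot x^0}+\beta\Psi(x).
\]
By concavity of the logarithm, the average variation of $\Theta$ is at most $e-\beta\Delta'\leq-\beta\Delta/2$. Thus, every point which is not pure has a child at which $\Theta$ is smaller by at least $\beta\Delta/2$. Since $\Theta(x^0)\leq2\beta\Lambda$, following such children leads to a pure point $x$ in at most $4\Lambda/\Delta$ steps. At this point, $\Theta(x)\leq2\beta\Lambda=\omega/8$, and so $y\cdot x\leq(1+\omega/4)\,y\cdot x^0$.

If $y\cdot x^0=0$, then $y$ vanishes at all the descendants of $x^0$, and the same argument applies with $\Theta:=\beta\Psi$.
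\end{proof}

We can now establish Theorem~\ref{th-hull}. For a given $\Lambda$, consider the following procedure. Start from $B:=\emptyset$ and $y:=(1,\dots,1)$, and perform at most $2^{\Lambda s_1}$ rounds, each consisting of three steps.
\begin{enumerate}
\item Compute an extreme point $x^0$ of $\sP$ minimizing $y$. Search its tree of descendants, down to depth $4\Lambda/\Delta$, for a pure point $x$ such that $y\cdot x\leq(1+\omega/4)\,y\cdot x^0$. If there is none, abandon this value of $\Lambda$.
\item Add to $B$ the point $w:=\ell(x)/(1-\omega)$, which belongs to $\sP$.
\item Apply Theorem~\ref{th-test} with $K=1$. If it certifies that $B$ is an $\eps$-hull, output $B$ and stop. Otherwise, use the vector it returns as the next $y$.
\end{enumerate}
The algorithm runs this procedure for the successive integers $\Lambda\geq\log_2(4pd)$, until a set is output. Whatever the value of $\Lambda$, the output is an $\eps$-hull.

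We claim that the procedure succeeds if $\sP$ has a $\rho$-hull $B^*$ of at most $2^\Lambda$ points. By Proposition~\ref{prop-pure}, it is never abandoned in the first step. Let $y^i$ and $w^i$ be the vectors of the $i$th round, and let $\mu_i$ be the minimum of $y^i$ over $\sP$. Since $(1+\rho)(1+\omega/4)\leq1+\omega$, Lemma~\ref{lem-floor} gives an average $\bar b^i$ of $s_1$ elements of $B^*$ such that
\[
w^i\leq(1-\omega)^{-2}\,\bar b^i,\qquad y^i\cdot\bar b^i\leq(1+\omega)^2\mu_i .
\]
If $\bar b^i=\bar b^k$ for some $i<k$, then
\[
y^k\cdot w^i\leq\Big(\frac{1+\omega}{1-\omega}\Big)^2\mu_k\leq(1+\delta)\mu_k .
\]
This is impossible, because $y^k$ satisfies~\eqref{e-cut} for a set $B$ containing $w^i$. Here, it is essential that $\delta$ does not depend on $|B|$. So, even without a limit on the number of rounds, the averages $\bar b^i$ would be distinct. There are at most $|B^*|^{s_1}\leq2^{\Lambda s_1}$ such averages, which proves the claim.

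Finally, we estimate the running time for a given $\Lambda$. Each tree has degree at most $h_1$ and depth at most $4\Lambda/\Delta$. Its root is an extreme point of $\sP$, and so has length $L^{O(1)}$. Each entry of a child is an affine function of the parent, whose coefficients are formed from the entries of $A$ and the parameters. Writing the points of a branch with common denominators, we see that their lengths remain polynomial in $L$, $\Lambda$ and $1/\eps$. Theorem~\ref{th-test} is applied at most $2^{\Lambda s_1}$ times, always with $\log N\leq(\Lambda/\eps)^{O(1)}$. Hence, the procedure takes time $\exp((\Lambda/\eps)^{O(1)})L^{O(1)}$, whether it succeeds or not. If $c$ is large enough, then $(\eps/\Lambda)^c\leq\rho$, so the algorithm stops at the latest at the value of $\Lambda$ appearing in Theorem~\ref{th-hull}, within the stated time. Theorem~\ref{th-hull} follows.

\begin{remark}
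By~\eqref{e-symmetric}, the gap is symmetric in $A$ and $B$. So Theorem~\ref{th-hull} also solves the converse problem. Given points $B$, an $\eps$-hull $A$ of $\sP(B)$ is a system of inequalities such that $(1+\eps)\sP(A)\subset\sQ(B)\subset\sP(A)$.
\end{remark}

\section{The tropical limit and the limits of approximation}\label{sec-comparison}

We first explain how Theorem~\ref{th-test} specializes to the tropical case, by the deformation used in~\cite{AGK}. Consider the monomial tropical polyhedron
\[
\sT:=\big\{\xi\in(\R\cup\{-\infty\})^d\ \big|\ \max_j(\alpha_{ij}+\xi_j)\geq0,\ 1\leq i\leq p\big\},
\]
together with points $\zeta^1,\dots,\zeta^n\in\sT$, all the data being in $\mathbb Z\cup\{-\infty\}$. The list is \emph{complete} if every point of $\sT$ dominates some $\zeta^k$. Hypergraph dualization is the case of data in $\{0,-\infty\}$. Completeness depends only on the order of the numbers $-\alpha_{ij}$ and $\zeta^k_j$ for each $j$, so we may assume that the finite data are $O(p+n)$ in absolute value.

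For $t>1$, let $A$ and $B$ consist of the vectors $(t^{\alpha_{ij}})_j$ and $(t^{\zeta^k_j})_j$, respectively. Then $B\subset\sP(A)$. If $x\in\sP(A)$, then $\log_t(dx)\in\sT$. So, $\Gamma(A,B)\leq d$ when the list is complete. Otherwise, some $\xi\in\sT\cap\mathbb Z^d$ dominates no $\zeta^k$. Taking $x_j:=t^{\xi_j}$ and $y_j:=t^{-\xi_j}$, we get $y\cdot x=d$ and $y\cdot b\geq t$ for all $b\in B$, so that $\Gamma(A,B)\geq t/d$. Hence, with $t:=3d^{T+2}$, $K:=d$ and $\eps:=1$, Theorem~\ref{th-test} decides completeness in quasi-polynomial time.

Kobayashi, Kurita and Wasa~\cite{KKW} showed that dualization is not polynomial under the exponential time hypothesis. Under this hypothesis, therefore, the running time of Theorem~\ref{th-test} cannot be made polynomial for all $K$.

The next example shows why the tropical result does not conversely give small hulls.

\begin{example}\label{ex-simplex}
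The polyhedron $\sP=\{x\geq0\mid\sum_jx_j\geq1\}$ has $d$ extreme points. Dualizing on a grid would produce a set $B\subset\sP$ such that every point of $(1+\eps)\sP$ dominates an element of $B$. In the simplex $\{x\geq0\mid\sum_jx_j=1+\eps\}$, the points dominating a given $b\in\sP$, if any, form a homothetic simplex of ratio at most $\eps/(1+\eps)$. Comparing volumes, we get $|B|\geq(1+1/\eps)^{d-1}$.
\end{example}

The two outcomes of Theorem~\ref{th-test} involve different thresholds. Some margin between them is unavoidable, unless every problem in NP has a quasi-polynomial algorithm.

\begin{prop}\label{prop-hard}
Let $1<K<K'<K^2$ be rational. Given $A$ and $B\subset\sP(A)$, it is NP-hard to distinguish $\Gamma(A,B)\leq K'$ from $\Gamma(A,B)\geq K^2$.
\end{prop}

\begin{proof}
Satisfiability remains NP-complete for clauses of at most three literals, each clause being entirely positive or entirely negative~\cite[Problem~LO2]{GJ}. We use one coordinate for each variable, and an additional coordinate, with basis vector $e_0$. Put $t:=(1-K/K')/3$. Let $A$ consist of $Ke_0$ and of the vectors $e_0+t\mathbf 1_C$, where $\mathbf 1_C$ is the incidence vector of a positive clause $C$. Define $B$ in the same way from the negative clauses. Then $a\cdot b\geq1$ for all $a\in A$ and $b\in B$.

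Suppose that the formula is satisfied when $S$ is the set of true variables and $S'$ that of false variables. Then $x:=e_0/K+\mathbf 1_S/t\in\sP(A)$ and $y:=e_0/K+\mathbf 1_{S'}/t\in\sP(B)$. As $x\cdot y=K^{-2}$, Formula~\eqref{e-symmetric} gives $\Gamma(A,B)\geq K^2$.

Suppose now that the formula is unsatisfiable, and let $x\in\sP(A)$ and $y\in\sP(B)$. We have $x_0,y_0\geq1/K$. If one of these two numbers is at least $K/K'$, then $x\cdot y\geq1/K'$. Otherwise, every positive clause contains a variable with $x_j>1$, and every negative clause contains a variable with $y_j>1$. Some variable has both properties, for otherwise we would obtain a satisfying assignment. Then $x\cdot y>1$. In all cases $x\cdot y\geq1/K'$, and so $\Gamma(A,B)\leq K'$.
\end{proof}

\begin{remark}\label{rk-general}
Covering polyhedra are combinatorially as general as polytopes. Let $\Pi$ be a polytope of dimension $d\geq2$ with $p$ facets, and let $F_0\subset\dots\subset F_{d-1}$ be a flag of faces. For $i=1,\dots,d-1$, add a point $v_i$ beyond the facet $\conv(F_{d-i},v_1,\dots,v_{i-1})$ of the current polytope, and beneath all the other facets. The chosen facet is an iterated pyramid over a face of $\Pi$, so each step creates at most $p+d$ facets. No vertex is lost. The final polytope has the simplex $\conv(F_0,v_1,\dots,v_{d-1})$ as a facet. Send its vertices to the coordinate directions at infinity by a projective map, and translate the image into the open orthant. The result is a covering polyhedron with $O(d(p+d))$ facets, whose extreme points correspond to the vertices of $\Pi$ other than $F_0$.

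This map does not preserve relative errors, and a missing vertex of $\Pi$ may give a gap extremely close to $1$. So our theorems yield no exact completeness test for general polytopes. We do not know whether the powers of $1/\eps$ in the exponent of Theorem~\ref{th-test} can be replaced by powers of $\log(1/\eps)$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AGK} X. Allamigeon, S. Gaubert, and R. D. Katz. The number of extreme points of tropical polyhedra. \emph{J. Combin. Theory Ser. A}, 118:162--189, 2011.
\bibitem{AGK2} X. Allamigeon, S. Gaubert, and R. D. Katz. Tropical polar cones, hypergraph transversals, and mean payoff games. \emph{Linear Algebra Appl.}, 435:1549--1574, 2011.
\bibitem{Althofer} I. Alth\"ofer. On sparse approximations to randomized strategies and convex combinations. \emph{Linear Algebra Appl.}, 199:339--355, 1994.
\bibitem{ABS} D. Avis, D. Bremner, and R. Seidel. How good are convex hull algorithms? \emph{Comput. Geom.}, 7:265--301, 1997.
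\bibitem{AF} D. Avis and K. Fukuda. A pivoting algorithm for convex hulls and vertex enumeration of arrangements and polyhedra. \emph{Discrete Comput. Geom.}, 8:295--313, 1992.
\bibitem{Babin} M. Babin. Completeness of canonical closure representations is coNP-complete. arXiv:2607.18534, 2026.
\bibitem{BMu} F. B\"okler and P. Mutzel. Output-sensitive algorithms for enumerating the extreme nondominated points of multiobjective combinatorial optimization problems. In \emph{Proc. ESA}, 2015.
\bibitem{BEGKM} E. Boros, K. Elbassioni, V. Gurvich, L. Khachiyan, and K. Makino. Dual-bounded generating problems: all minimal integer solutions for a monotone system of linear inequalities. \emph{SIAM J. Comput.}, 31:1624--1643, 2002.
\bibitem{BMa} E. Boros and K. Makino. A fast and simple parallel algorithm for the monotone duality problem. In \emph{Proc. ICALP}, 2009.
\bibitem{BH} F. G. S. L. Brand\~ao and A. W. Harrow. Estimating operator norms using covering nets. arXiv:1509.05065, 2015.
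\bibitem{Bremner} D. Bremner. Incremental convex hull algorithms are not output sensitive. \emph{Discrete Comput. Geom.}, 21:57--68, 1999.
\bibitem{DY} I. Diakonikolas and M. Yannakakis. Succinct approximate convex Pareto curves. In \emph{Proc. SODA}, 2008.
\bibitem{FK} M. L. Fredman and L. Khachiyan. On the complexity of dualization of monotone disjunctive normal forms. \emph{J. Algorithms}, 21:618--628, 1996.
\bibitem{Fulkerson} D. R. Fulkerson. Blocking and anti-blocking pairs of polyhedra. \emph{Math. Programming}, 1:168--194, 1971.
\bibitem{GJ} M. R. Garey and D. S. Johnson. \emph{Computers and Intractability}. Freeman, 1979.
\bibitem{GLS} M. Gr\"otschel, L. Lov\'asz, and A. Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
\bibitem{HRT} S. Helfrich, S. Ruzika, and C. Thielen. Efficiently constructing convex approximation sets in multiobjective optimization problems. arXiv:2305.15166, 2023.
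\bibitem{JL} M. Joswig and G. Loho. Monomial tropical cones for multicriteria optimization. \emph{SIAM J. Discrete Math.}, 34:1172--1191, 2020.
\bibitem{KBBEG} L. Khachiyan, E. Boros, K. Borys, K. Elbassioni, and V. Gurvich. Generating all vertices of a polyhedron is hard. \emph{Discrete Comput. Geom.}, 39:174--190, 2008.
\bibitem{KKW} Y. Kobayashi, K. Kurita, and K. Wasa. An ETH-based quasipolynomial lower bound for Dualization. arXiv:2610.11473, 2026.
\bibitem{LY} R. J. Lipton and N. E. Young. Simple strategies for large zero-sum games with applications to complexity theory. In \emph{Proc. STOC}, 1994.
\bibitem{McM} P. McMullen. The maximum numbers of faces of a convex polytope. \emph{Mathematika}, 17:179--184, 1970.
\bibitem{NRTW} L. Nemesch, S. Ruzika, C. Thielen, and A. Wittmann. A polynomial-time inner approximation algorithm for multi-objective and parametric optimization. arXiv:2504.19677, 2025.
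\bibitem{PY} C. H. Papadimitriou and M. Yannakakis. On the approximability of trade-offs and optimal access of web sources. In \emph{Proc. FOCS}, 2000.
\bibitem{Raghavan} P. Raghavan. Probabilistic construction of deterministic algorithms: approximating packing integer programs. \emph{J. Comput. System Sci.}, 37:130--143, 1988.
\bibitem{RT} P. Raghavendra and N. Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. In \emph{Proc. SODA}, 2012.
\end{thebibliography}
\end{document}
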